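# Quantum chaos in mushroom billiards: Derivation of the exponent −1/3 for the mixing of regular and chaotic eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orel and Robnik found numerically that the fraction of mixed eigenstates in the Bunimovich mushroom billiard decays as $e^{\beta}$, with $\beta\approx-1/3$ and $e\propto k^2$, and left the derivation of $\beta$ open. We derive the exponent $-1/3$ for the overlap index taken without coherent-state smoothing, with the mixed fraction $\bar\chi$ averaged over the classification threshold. For every convex polygonal stem shape and almost every stem width,
$$c\,e^{-1/3}(\log e)^{-2}\le\bar\chi\le C\,e^{-1/3}(\log e)^{2/3}.$$
The lower bound requires only an arithmetic condition on the rotation number of the separatrix, and it persists at every momentum resolution. When that number is badly approximable, at least $ck^{4/3}$ quantized regular tori are not close to any eigenstate. No ergodicity or random-matrix hypothesis is used.

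## I. Introduction

In a system with mixed phase space, almost every high-lying eigenstate is expected to be either regular or chaotic. This is Percival's conjecture [1], and it underlies the Berry–Robnik picture and the Principle of Uniform Semiclassical Condensation (PUSC) [2]. At finite wavenumber $k$ some states occupy both regions. Numerically, their fraction falls off as a power of the effective Planck constant [3].

The mushroom billiard [4] is the natural test case, since its two regions meet along one explicit separatrix. Barnett and Betcke [5] checked Percival's conjecture there numerically. Gomes [6] proved it for almost every stem length, without a rate, building on Hassell [7] and Galkowski [8]. Orel and Robnik [9] measured the mixed fraction with an overlap index built from Poincaré–Husimi (PH) functions and obtained exponents near $-1/3$.

Two effects enter such a measurement. One is true hybridization. It has been modelled through tunneling rates [10] and the flooding of regular tori [11], using random-wave or random-matrix assumptions. The other is the width of the coherent states, which makes some regular states appear mixed [9]. Yan [12] discusses both effects for maps with sharply divided phase space and finds a fraction of order $\hbar^{1/2}$.

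In this work we remove the smoothing and determine the exponent of the remaining, intrinsic mixing. The main contribution is the lower bound. Angular momenta within $k^{1/3}$ of the separatrix couple to the stem through almost the same Airy profile, on whichever side they lie. An eigenstate therefore cannot excite one side of this layer without exciting the other. The layer has relative size $k^{-2/3}\propto e^{-1/3}$.

The paper is organized as follows. Section II fixes the geometry and Sec. III defines the index. Section IV proves the lower bound and Sec. V the upper bound. Section VI combines them into the decay law, and Sec. VII discusses its scope. The appendices contain the Bessel estimates and a Gaussian beam argument.

## II. Mushroom billiard geometry

We treat the odd symmetry class, that is, the Dirichlet problem on the half mushroom
$$B=D\cup\Gamma\cup wS,\qquad 0<w<1 .$$
Here $D=\{r<1,\ 0<\theta<\pi/2\}$ is the cap and $\Gamma=(0,w)\times\{0\}$ is the opening. The stem shape $S$ is an open convex polygon in $\{x>0,\ y<0\}$. One of its sides is $[0,1]\times\{0\}$ and an adjacent side lies on the $y$-axis. This covers the rectangular stems $S=(0,1)\times(-h/w,0)$ of Ref. [9] and also triangular stems.

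The boundary consists of the arc, the floor $(w,1)\times\{0\}$, the symmetry axis, and the stem walls $\partial_{\rm st}$. Let $\mathbf n$ be the outer normal. The weight $\mathbf r\cdot\mathbf n$ equals $1$ on the arc, vanishes on the floor and the axis, and is bounded below by a positive constant on $\partial_{\rm st}$.

Orbits that hit the arc with tangential momentum $|p|>w$ never reach $\Gamma$. They form the regular region, and we call the rest chaotic. On the separatrix $|p|=w$, each bounce advances the polar angle by $\pi\omega$, where
$$\omega=\frac2\pi\arccos w .$$

Let $\psi_n$ be any real orthonormal basis with $(\Delta+k_n^2)\psi_n=0$. Write $u_n=\partial_{\mathbf n}\psi_n$ on $\partial B$ and $g_n=\psi_n|_\Gamma$. For a finite combination $v$ of eigenfunctions and any $\kappa$, the Rellich identities read
$$\int_{\partial B}(\mathbf r\cdot\mathbf n)(\partial_{\mathbf n}v)^2=2\kappa^2\|v\|^2+2\int_B(\Delta v+\kappa^2v)\,\mathbf r\cdot\nabla v,\qquad \int_{\partial B}n_y\,u_n^2=0 .\tag{1}$$
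Corners contribute nothing to these identities or to Green's formula. Indeed all angles are below $2\pi$, so $|\nabla v|=O(d^{-1/2+\delta})$ for some $\delta>0$ at distance $d$ from a corner [13]. Integrating $\partial_y(v^2)$ upward from $\Gamma$ gives
$$\|v\|_\Gamma^2\le2\|v\|\,\|\nabla v\|,\qquad v\in H^1_0(B).\tag{2}$$

Throughout, $K$ is large, and $c,C>0$ depend only on $w$ and $S$ unless stated otherwise. As in Ref. [9], the semiclassical parameter is $e=\mathcal AK^2/4\pi$, with $\mathcal A$ the area of $B$.

## III. Boundary functions and the overlap index

On the arc, expand $u_n=\sum_m c_{n,m}\sin m\theta$ over $m=2,4,\dots$, and set
$$P_{n,m}=\frac{\pi c_{n,m}^2}{8k_n^2},\qquad P_n^{\rm st}=\frac1{2k_n^2}\int_{\partial_{\rm st}}(\mathbf r\cdot\mathbf n)u_n^2 .$$
By Eq. (1), $\sum_mP_{n,m}+P_n^{\rm st}=1$. The component $m$ has tangential momentum $\pm m/k_n$. We therefore define the regular weight and the overlap index by
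$$\rho_n=\sum_{m>wk_n}P_{n,m},\qquad M_n=1-2\rho_n .$$
As in Ref. [9], $M=-1$ is regular and $M=+1$ is chaotic. The differences are that momentum is resolved exactly and that the boundary carries the weight $\mathbf r\cdot\mathbf n$.

Let $N(K)\asymp K^2$ be the number of states with $K<k_n\le2K$. Let $\chi(K;M_0)$ be the fraction of them with $|M_n|\le M_0$. Its average over thresholds is
$$\bar\chi(K)=\int_0^1\chi(K;M_0)\,dM_0=\frac2{N(K)}\sum_{K<k_n\le2K}\min(\rho_n,1-\rho_n).\tag{3}$$

The cap communicates with the stem through the amplitudes
$$s_n(m,\kappa)=\int_0^w g_n(r)\,\frac mr J_m(\kappa r)\,dr ,$$
which are analogous to the tunneling matrix elements of Ref. [10]. Green's formula with $J_m(k_nr)\sin m\theta$, applied on $D$ and on $B$, gives
$$-\frac\pi4J_m(k_n)c_{n,m}=s_n(m,k_n)=\int_{\partial_{\rm st}}u_n\,J_m(k_nr)\sin m\theta\,ds .\tag{4}$$
In particular,
$$s_n(m,k_n)^2=\frac\pi2k_n^2\,J_m(k_n)^2P_{n,m}.\tag{5}$$

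**Lemma 1 (sum rules).** For $f\in L^2(\Gamma)$ and $1\le T\le\kappa/2$,
$$\text{(a)}\ \sum_{k_n\le2K}\langle g_n,f\rangle_\Gamma^2\le4K\|f\|_\Gamma^2,\qquad \text{(b)}\ \sum_{k_n\le2K}\|g_n\|_\Gamma^2\le CK^2,\qquad \text{(c)}\ \sum_{|k_n-\kappa|\le T}P_{n,m}\le CT .$$

*Proof.* (a) The function $v=\sum\langle g_n,f\rangle_\Gamma\psi_n$ satisfies $\|v\|^2=\langle v,f\rangle_\Gamma$ and $\|\nabla v\|\le2K\|v\|$. Apply Eq. (2).

(b) The Dirichlet heat kernel is bounded by the free one, so $\sum_n\exp(-k_n^2/K^2)\psi_n(\mathbf r)^2\le K^2/4\pi$.

(c) This is the quasi-orthogonality argument of Ref. [14]. Take $v=\sum c_{n,m}\psi_n$ over the window. The $m$th arc coefficient of $\partial_{\mathbf n}v$ equals $\|v\|^2$. Equation (1) then gives $\frac\pi4\|v\|^4\le C\kappa^2T\|v\|^2$. ∎

## IV. Mixing at the separatrix

We first show that the amplitudes $s_n$ are large on average, simultaneously across the separatrix layer. For small $\epsilon>0$, let $I=\{n:K<k_n\le(1+\epsilon)K\}$ and
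$$X_n=\min\big\{s_n(m,\kappa)^2:\ m\in\mathbb N,\ |m-wk_n|\le\epsilon K^{1/3},\ |\kappa-k_n|\le1\big\}.$$

**Lemma 2.** There are $\epsilon,c>0$ such that $\sum_{n\in I}X_n\ge cK^{5/3}$ for all large $K$.

*Proof.* Constants are independent of $\epsilon$ until the last step, although $K$ is large in terms of $\epsilon$. Put $b=(2/w)^{1/3}$ and
$$A_{\xi,\lambda}(r)={\rm Ai}\big(\xi+b\lambda K^{2/3}(w-r)\big),\qquad a_n(\xi,\lambda)=\langle g_n,A_{\xi,\lambda}\rangle_\Gamma .$$

*Step 1: all amplitudes are close to one of them.* By Eq. (A4), each amplitude entering $X_n$ satisfies
$$\Big|\frac{s_n(m,\kappa)}{b\kappa^{2/3}}-a_n(\xi,\lambda)\Big|\le C\|g_n\|_\Gamma K^{-1}(\log K)^3$$
for some $(\xi,\lambda)$ within $C\epsilon$ of $(0,1)$. By Lemma 1(b), the squares of these errors sum to $O((\log K)^6)$.

Let $Q=[-1,1]\times[\frac12,2]$. On $Q$, each $(\xi,\lambda)$-derivative of $A_{\xi,\lambda}$ of order at most three has squared $L^2(\Gamma)$ norm $O(K^{-2/3})$. Sobolev embedding and Lemma 1(a) give
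$$\sum_{n\in I}\sup_Q|\nabla a_n|^2\le C\sum_{n\in I}\|a_n\|_{H^3(Q)}^2\le CK^{1/3}.$$
Let $d_n$ be the largest deviation of $s_n(m,\kappa)/(b\kappa^{2/3})$ from $a_n(0,1)$. We have shown that
$$\sum_{n\in I}d_n^2\le C\epsilon^2K^{1/3}.\tag{6}$$

*Step 2: that amplitude is large on average.* Fix a nonzero $\varphi\ge0$ in $C_c^\infty(1,2)$, and $\varphi_0\in C_c^\infty(-1,1)$ with $\varphi_0(0)=1$. Let $\kappa_0=(1+\epsilon/2)K$. For $L\ge1$ put
$$v(x,y)=\varphi\big(K^{2/3}(w-x)\big)\,\varphi_0(Ky/L)\cos\kappa_0y .$$
For large $K$ this function is supported in $B$. Since ${\rm Ai}>0$ on $[0,\infty)$, direct calculation gives
$$\langle v,A_{0,1}\rangle_\Gamma\ge cK^{-2/3},\qquad\|v\|\le CL^{1/2}K^{-5/6},\qquad\|(\Delta+\kappa_0^2)^2v\|\le C\frac{K^4}{L^2}L^{1/2}K^{-5/6}.$$

Let $v'$ be the component of $v$ along the $\psi_n$ with $n\notin I$. For those $n$ we have $(k_n^2-\kappa_0^2)^2\ge\frac14\epsilon^2K^3(k_n+K)$. Hence
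$$K\|v'\|+\|\nabla v'\|\le C\epsilon^{-2}K^{-3}\|(\Delta+\kappa_0^2)^2v\|.$$
By Eq. (2), $\|v'\|_\Gamma\le C\epsilon^{-2}L^{-3/2}K^{-1/3}$. Also $\|A_{0,1}\|_\Gamma\le CK^{-1/3}$.

Choose $L=C_1\epsilon^{-4/3}$ with $C_1$ large. Then $v'$ contributes at most half of $\langle v,A_{0,1}\rangle_\Gamma$, and
$$cK^{-2/3}\le\sum_{n\in I}\langle v,\psi_n\rangle\,a_n(0,1)\le\|v\|\Big(\sum_{n\in I}a_n(0,1)^2\Big)^{1/2}.$$
Therefore
$$\sum_{n\in I}a_n(0,1)^2\ge c\,\epsilon^{4/3}K^{1/3}.\tag{7}$$

*Step 3.* We have $X_n\ge cK^{4/3}\big(\frac12a_n(0,1)^2-d_n^2\big)$. For a small fixed $\epsilon$, the bound (7) dominates (6). ∎

From now on $\epsilon$ is fixed. Equation (5) turns a large amplitude into a large weight wherever $J_m(k_n)$ is small, much as for a point scatterer [15]. How often this happens depends on $\omega$.

**Theorem 1.** Let $w$ and $S$ be arbitrary. Suppose that $|\omega-q'/q|\le q^{-2}$ for a reduced fraction $q'/q$ with $1\le q\le\epsilon K^{1/3}/3$. Then
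$$\bar\chi(K)\ge c\,q/K .$$

*Proof.* Fix $n\in I$. Each of the two ranges $1\le\pm(m-wk_n)\le\epsilon K^{1/3}$ contains at least $cK^{1/3}/q$ disjoint blocks of $q$ consecutive even integers.

Consider a block $m=m_*+2i$, $0\le i<q$. The Debye phase of Eq. (A1) satisfies $\partial_m\vartheta_0=-\arccos(m/k_n)=-\pi\omega/2+O(K^{-2/3})$. Since $q^2\le K^{2/3}$,
$$\vartheta_0(m,k_n)=\vartheta_0(m_*,k_n)-\pi i\,q'/q+O(1/q).$$
The numbers $iq'/q$ run through all multiples of $1/q$ modulo $1$. So every block contains an $m$ with
$$|\cos\vartheta_0(m,k_n)|\le C/q .\tag{8}$$
For this $m$ we have $|J_m(k_n)|\le CK^{-1/2}/q$, and Eq. (5) gives $P_{n,m}\ge cq^2X_n/K$.

The blocks on the upper side contribute to $\rho_n$, and those on the lower side contribute to $1-\rho_n$. Hence
$$\min(\rho_n,1-\rho_n)\ge c\,qK^{-2/3}X_n .\tag{9}$$
Sum over $n\in I$ and use Lemma 2 and Eq. (3). ∎

The same mechanism gives a count at a fixed threshold, with no reference to the boundary index. For even $m$ and a positive zero $j$ of $J_m$, let $\phi_{m,j}=\nu J_m(jr)\sin m\theta$ be the normalized mode of $D$, extended by zero. It belongs to a regular torus when $m>wj$.

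**Theorem 2.** In Theorem 1, suppose also that $q\ge\gamma K^{1/3}$ for a fixed $\gamma>0$. There is $\delta=\delta(\gamma,w,S)>0$ such that, for large $K$, at least $\delta K^{4/3}$ regular modes with $K-1\le j\le2K$ satisfy
$$\sup_n\langle\psi_n,\phi_{m,j}\rangle^2\le1-\delta .$$

*Proof.* Green's formula on $D$ gives
$$(j^2-k_n^2)\langle\psi_n,\phi_{m,j}\rangle=\nu\,s_n(m,j).$$
In the layer, $\nu^2=8/(\pi J_{m-1}(j)^2)\ge cK$. If $m$ satisfies (8), then by Eq. (A1) and $\partial_k\vartheta_0\ge c$, the function $J_m$ has a zero $j$ with $|j-k_n|\le C/q$. For this mode $\langle\psi_n,\phi_{m,j}\rangle^2\ge cq^2X_n/K$, and $m-wj$ has the sign of $m-wk_n$.

Let $\mathcal T$ be the set of modes with $K-1\le j\le2K$ and $0<m-wj\le K^{1/3}$. Zeros of $J_m$ are more than $\pi$ apart, so $|\mathcal T|\le CK^{4/3}$. Put $t_n=\sum_{\phi\in\mathcal T}\langle\psi_n,\phi\rangle^2$. As in Eq. (9), Bessel's inequality and Lemma 2 give
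$$\sum_n\min(t_n,1-t_n)\ge c\gamma K^{4/3}.$$

Take $\delta<1/2$. Call $\phi\in\mathcal T$ intact if $\langle\psi_n,\phi\rangle^2>1-\delta$ for some $n$, and let $R$ be the number of modes in $\mathcal T$ that are not intact. The states $n$ so paired with intact modes contribute at most $\delta|\mathcal T|$ to the sum, through $1-t_n$. All other states contribute at most $\delta|\mathcal T|+R$, through $t_n$. Thus $R\ge c\gamma K^{4/3}-2\delta|\mathcal T|$, which proves the claim for small $\delta$. ∎

## V. Separation of chaotic and regular eigenstates

We now show that, for almost every $w$, mixing is confined to a slightly wider layer. Put
$$\Lambda=100\log k,\qquad W(k)=k^{1/3}\Lambda^{2/3}.$$
Following the strategy of Refs. [6,7], we first control accidental degeneracies by varying a parameter.

**Lemma 3.** Fix $S$. For almost every $w$, every sufficiently large $n$ satisfies at least one of the following:

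(i) $|J_m(k_n)|\ge k_n^{-40}$ for all integers $1\le m\le k_n$;

(ii) $P_n^{\rm st}\le k_n^{-20}$.

*Proof.* After scaling by $1/w$, the stem is fixed and only the cap radius varies. A radial stretch supported near the arc turns this into an analytic family of quadratic forms. Hence $k_n(w)$ is locally Lipschitz and piecewise analytic [16].

Outside a countable set of $w$, eigenvalue branches that meet coincide identically. Hadamard's formula then holds for every unit vector of each eigenspace. It reads $d\log(wk_n)/d\log w=\sum_mP_{n,m}$, that is,
$$\frac{dk_n}{dw}=-\frac{k_n}{w}P_n^{\rm st}.\tag{10}$$

Let $Z_K$ be the set of $k\in[K,2K]$ such that $|J_m(k)|\le K^{-40}$ for some $1\le m\le k$. Appendix A shows that $|Z_K|\le CK^{-37}$. Restrict $w$ to a compact subinterval of $(0,1)$. Since $k_n$ is monotone, Eq. (10) implies that the set
$$\{w:\ k_n(w)\in Z_K,\ P_n^{\rm st}>(2K)^{-20}\}$$
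has measure at most $CK^{19}|Z_K|\le CK^{-18}$. Only $O(K^2)$ indices $n$ can occur. Apply the Borel–Cantelli lemma along $K=2^i$. ∎

**Lemma 4.** In case (i), $\sum_{m\ge wk_n+W(k_n)}P_{n,m}\le1/k_n$ for large $n$.

*Proof.* Write $k=k_n$. By Eq. (2), $\|g_n\|_\Gamma^2\le2k$. By Eq. (A2), $J_m(kr)/r$ increases on $(0,w]$. So Eq. (5) gives
$$P_{n,m}\le\frac{Cm^2}{k}\Big(\frac{J_m(kw)}{J_m(k)}\Big)^2 .$$
For $m\le k$, Eq. (A3) gives $J_m(kw)\le\exp(-2\Lambda/3)\le k^{-66}$, so the ratio is at most $k^{-26}$ in modulus. For $m>k$, Eq. (A2) bounds the ratio by $\exp\big(-m\int_w^1\sqrt{1-t^2}\,dt/t\big)$. Sum over $m$. ∎

**Lemma 5.** In case (ii), $\sum_{m\le wk_n-2W(k_n)}P_{n,m}\le1/k_n$ for large $n$.

The proof is in Appendix B.

**Theorem 3.** For every $S$ and almost every $w$,
$$\bar\chi(K)\le CK^{-2/3}(\log K)^{2/3}.$$

*Proof.* Put $W=W(2K)$. In case (i) we bound $\rho_n$ by Lemma 4, and in case (ii) we bound $1-\rho_n$ by Lemma 5. Either way,
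$$\min(\rho_n,1-\rho_n)\le\sum_{|m-wk_n|\le2W}P_{n,m}+\frac CK .$$
Sum over $K<k_n\le2K$. There are $O(K)$ relevant values of $m$. For each of them $k_n$ lies within $2W/w$ of $m/w$, so Lemma 1(c) bounds its contribution by $CW$. The total is $O(KW)$. ∎

## VI. Decay of mixed states

**Theorem 4.** Fix any stem shape $S$.

(a) For almost every $w$ and all large $e$,
$$c\,e^{-1/3}(\log e)^{-2}\le\bar\chi\le C\,e^{-1/3}(\log e)^{2/3}.$$
In particular, $\beta=\lim_{e\to\infty}\log\bar\chi/\log e=-1/3$.

(b) If $\omega$ has bounded partial quotients, then $\bar\chi\ge c\,e^{-1/3}$ for all large $e$.

(c) If $\omega$ is irrational, then $\limsup_{e\to\infty}e^{1/3}\bar\chi>0$.

The conclusion of Theorem 2 holds for all large $K$ in case (b), and along a sequence of $K$ in case (c).

*Proof.* In Theorem 1, take $q$ to be the largest continued-fraction denominator $q_i$ of $\omega$ with $q_i\le\epsilon K^{1/3}/3$.

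For almost every $\omega$, eventually $q_{i+1}\le q_i(\log q_i)^2$ [17]. Hence $q\ge cK^{1/3}(\log K)^{-2}$, and Theorem 3 completes (a). Bounded partial quotients give $q\ge cK^{1/3}$, which is (b). For (c), take $K=(3q_i/\epsilon)^3$. ∎

By Niven's theorem [17], $\omega$ is irrational for every rational $w\ne1/2$ in $(0,1)$. Part (c) therefore applies to all the billiards $h=1$, $w=0.1,\dots,0.9$ of Ref. [9], except $w=0.5$. For none of these can $\bar\chi$ obey a power law with $\beta<-1/3$.

For a fixed threshold $M_0<1$ we have $\chi(K;M_0)\le\bar\chi/(1-M_0)$. The upper bound in (a) thus holds for every threshold separately.

Finally, we restore a finite momentum resolution $0<\eta\le1$. A coherent state spreads each momentum $m/k_n$ into a Gaussian, which suggests the smoothed weight
$$\rho_n^\eta=\sum_m\frac12\Big[1+{\rm erf}\Big(\frac{m/k_n-w}{\eta}\Big)\Big]P_{n,m}.$$
Let $\bar\chi^\eta$ be the corresponding average (3).

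**Corollary.** For every mushroom and every $\eta$,
$$\tfrac12\bar\chi\le\bar\chi^\eta\le\bar\chi+C(\eta+K^{-1}).\tag{11}$$

*Proof.* The left inequality follows from $\rho_n^\eta\ge\rho_n/2$ and $1-\rho_n^\eta\ge(1-\rho_n)/2$. For the right one, use
$$|\rho_n^\eta-\rho_n|\le\sum_m\exp\big[-(m/k_n-w)^2/\eta^2\big]P_{n,m}$$
and sum over $n$. By Lemma 1(c) with unit windows, each $m\le3K$ contributes at most $C(1+K\eta)$. Larger $m$ together contribute at most $\exp(-1/4\eta^2)\le C\eta$ per state. ∎

Thus, for almost every $w$, no resolution gives an exponent below $-1/3$, and every $\eta\le K^{-2/3}$ gives exactly $-1/3$.

## VII. Summary, conclusion and discussion

The intrinsic mixing of regular and chaotic eigenstates in the mushroom billiard decays with exponent $-1/3$. This exponent is the relative width of the turning-point layer of the Bessel modes at the separatrix. It is the same for all convex polygonal stems, and it does not rely on stickiness or on chaotic dynamics. The lower bound shows that the rate in Theorem 3 is optimal up to logarithms.

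The results have three limits.

1. The lower bound concerns the average over thresholds. It does not decide whether the mixing is carried by a few strongly mixed states or by many weakly mixed ones. A matching lower bound for $\chi(K;M_0)$ at fixed $M_0$ is not proved here. Theorem 2 is a fixed-threshold count, but it counts tori.
2. The upper bound holds for almost every $w$ at each fixed stem shape. It is not proved for any prescribed billiard.
3. Our index is not the PH index of Ref. [9]. Standard coherent states have $\eta\sim K^{-1/2}$, so the last term in Eq. (11) is of order $e^{-1/4}$, the scale found in Ref. [12], and it may dominate asymptotically. We do not claim that Theorem 4 accounts quantitatively for the fitted exponents of Ref. [9], which range from about $-0.25$ to $-0.37$.

Heuristically, the flooding criterion [11] with the rates of Ref. [10] gives a flooded layer of width $k^{1/3}(\log k)^{2/3}$ in angular momentum. We therefore expect the logarithm in Theorem 3 to be the true one.

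## Appendix A: Bessel function estimates

**Oscillatory region.** Fix $w<w'<1$. Fix $\zeta\in C_c^\infty(0,\pi)$, with $0\le\zeta\le1$ and $\zeta=1$ near $\{|\cos s|\le w'\}$. Put
$$F(\mu)=\frac1{2\pi}\int_0^\pi\zeta(s)\exp[i(k\sin s-\mu s)]\,ds .$$
For integers $|m|\le w'k$, Bessel's integral gives $J_m(k)=2\,{\rm Re}\,F(m)+O(k^{-\infty})$. For real $|\mu|\le w'k$, stationary phase with the parameter $\mu/k$ [18] gives
$$F(\mu)=\frac{\exp(i\vartheta_0)\,(1+R(\mu))}{\sqrt{2\pi}\,(k^2-\mu^2)^{1/4}},\qquad\vartheta_0(\mu,k)=\sqrt{k^2-\mu^2}-\mu\arccos\frac\mu k-\frac\pi4,\tag{A1}$$
with $\partial_\mu^lR=O(k^{-1-l})$. In particular, $\vartheta=\arg F$ satisfies $\vartheta''(\mu)\asymp1/k$.

**Forbidden region.** For $0<z\le m$ one has $J_m(z)>0$ and the classical inequality
$$zJ_m'(z)/J_m(z)\ge\sqrt{m^2-z^2}.\tag{A2}$$
Indeed, the left side $y$ solves $zy'=m^2-z^2-y^2$ and starts above the right side. At a first contact we would have $y'=0$ while the right side is decreasing, which is impossible. Integrating from $z$ to $m$ and using $|J_m|\le1$ gives
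$$J_m(z)\le\exp\big[-\tfrac23(m-z)^{3/2}m^{-1/2}\big].\tag{A3}$$

**Turning point.** Olver's uniform expansion [19, Eq. 10.20.4] gives
$$J_m(z)=(2/m)^{1/3}\Big[{\rm Ai}\big((2/m)^{1/3}(m-z)\big)+O\big(m^{-2/3}\log^2m\big)\Big]$$
for $-Cm^{1/3}\le m-z\le Cm^{1/3}\log m$.

Let $K/2\le\kappa\le3K$ and $|m-w\kappa|\le2K^{1/3}$. Put $\xi=b\kappa^{-1/3}(m-w\kappa)$ and $\lambda=(\kappa/K)^{2/3}$. Then
$$\Big\|\frac{m\,J_m(\kappa r)}{b\kappa^{2/3}\,r}-A_{\xi,\lambda}\Big\|_{L^2(0,w)}\le CK^{-1}(\log K)^3 .\tag{A4}$$
To see this, split the interval at $w-r=K^{-2/3}\log K$. Near $r=w$, the expansion bounds the difference pointwise by $CK^{-2/3}\log^2K$. On the remaining part, both terms are $O(K^{-\infty})$ by (A2), (A3) and the decay of ${\rm Ai}$.

**Small values.** The function $z^2J_m'^2+(z^2-m^2)J_m^2$ has derivative $2zJ_m^2\ge0$. At $z=m$ it equals $m^2J_m'(m)^2$, which is bounded below because $J_m'(m)$ is positive and of order $m^{-2/3}$ [19].

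Hence $|J_m'|\ge c/K$ on the set $\{z\in[m,2K]:|J_m(z)|\le K^{-40}\}$. Each component of this set has length $O(K^{-39})$ and contains a zero or an endpoint, so there are $O(K)$ components. Summing over $m\le2K$ gives $|Z_K|\le CK^{-37}$.

## Appendix B: Proof of Lemma 5

We drop the index $n$ and write $W=W(k)$. Extend $c_m$ to all integers as an odd sequence that vanishes for odd $m$. Hypothesis (ii) gives $\|u\|_{L^2(\partial_{\rm st})}\le Ck^{-9}$. Call an integer $|m|\le wk$ *resonant* if $|J_m(k)|\le k^{-3}$. By Eq. (4), every nonresonant $|m|\le wk$ has $|c_m|\le Ck^{-6}$.

**Step 1: resonant orders are sparse.** We use Jarník's argument [20]. If $m_1<m_2<m_3$ are resonant, each $\vartheta(m_i)$ lies within $Ck^{-5/2}$ of $\pi/2+\pi\mathbb Z$. Consider
$$(m_3-m_2)\vartheta(m_1)-(m_3-m_1)\vartheta(m_2)+(m_2-m_1)\vartheta(m_3).$$
This number lies within $Ck^{-5/2}(m_3-m_1)$ of $\pi\mathbb Z$. It also equals $\frac12\vartheta''(\mu)(m_2-m_1)(m_3-m_2)(m_3-m_1)$ for some $\mu$, so it is at least $c(m_3-m_1)/k$. The nearest multiple of $\pi$ is therefore nonzero, and $m_3-m_1\ge c_0k^{1/3}$.

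**Step 2: beams through the opening.** Put $\sigma=k^{-1/3}\Lambda^{-1/6}$. For real $|\mu|\le wk-W$, define the Helmholtz solution
$$\Psi(r,\theta)=\frac1{\sqrt{2\pi}\,\sigma}\int_{\mathbb R}\exp\Big[-\frac{t^2}{2\sigma^2}+i\mu t+ikr\sin(\theta-t)\Big]dt .$$
Clearly $|\Psi|\le1$.

On the floor $\theta=0$, $w\le r\le1$, shift $t\to t-i\tau$ with $\tau=1/(4k\sigma^2)$. Using $\cos t\ge1-t^2/2$ and $\tau\le\sinh\tau\le2\tau$, the real part of the exponent is at most
$$-W\tau+\frac{\tau^2}{2\sigma^2}-\frac{t^2}{4\sigma^2}=-\frac{7\Lambda}{32}-\frac{t^2}{4\sigma^2}.$$
So $|\Psi|\le2k^{-20}$ there. The floor $\theta=\pi$ of the full mushroom is the same with $\mu$ replaced by $-\mu$.

Extend $\psi$ oddly to the full mushroom. Green's formula says that $\Psi u$ integrates to zero over its boundary. By Eq. (1), $u$ has norm $O(k)$ on the arc and the floor. Hence
$$\Big|\int_0^\pi\Psi(1,\theta)\,u(\theta)\,d\theta\Big|\le Ck^{-9}.$$

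The function $\Psi(1,\cdot)$ is the convolution of a modulated Gaussian with $\exp(ik\sin s)$. Split the latter on $(-\pi,\pi)$ using the cutoffs $\zeta(s)$, $\zeta(-s)$ and $1-\zeta(s)-\zeta(-s)$.

- The third part contributes $O(k^{-\infty})$. Its Fourier coefficients are negligible for $|m|\le w'k$, and those of the Gaussian are negligible for $|m|>w'k$.
- The second part is $O(k^{-\infty})$ on $(0,\pi)$ after convolution, by the Gaussian tail.
- The first part is likewise $O(k^{-\infty})$ on $(-\pi,0)$.

We may therefore integrate the first part alone against $\sum_{m>0}c_m\sin m\theta$ over the whole circle. This gives
$$\Big|\sum_{m\in\mathbb Z}\exp\big[-\sigma^2(m-\mu)^2/2\big]F(m)\,c_m\Big|\le Ck^{-9}.\tag{B1}$$

**Step 3: isolating one order.** We use an elimination of Turán type [21]. Let $0<m_0\le wk-2W$ be resonant, and let $m_1,\dots,m_\ell$ be the other resonant integers within distance $W$ of it. By Step 1, $\ell\le C\Lambda^{2/3}$.

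Apply (B1) with $\mu=m_0+l\,t_1$, where $t_1=1/(\sigma^2W)=k^{1/3}\Lambda^{-1/3}$ and $0\le l\le\ell$. For large $k$ we have $\ell t_1\le W/10$. Since $\sigma^2W^2=\Lambda$, the terms with $|m-m_0|>W$ sum to $O(k^{-30})$. The remaining nonresonant terms sum to $O(k^{-5})$.

Put $z_i=\exp[(m_i-m_0)/W]$ and $b_i=\exp[-\sigma^2(m_i-m_0)^2/2]F(m_i)c_{m_i}$. Removing the common factor $\exp(-\sigma^2l^2t_1^2/2)=k^{-o(1)}$, we obtain
$$\Big|\sum_{i=0}^\ell b_iz_i^{\,l}\Big|\le k^{-5+o(1)},\qquad0\le l\le\ell .$$
Combine these inequalities using the coefficients of $\prod_{i\ge1}(z-z_i)$, whose moduli sum to at most $4^\ell=k^{o(1)}$. Since $z_0=1$,
$$|b_0|\prod_{i\ge1}|1-z_i|\le k^{-5+o(1)}.$$

We have $|1-z_i|\ge|m_i-m_0|/3W$. At most two of the $m_i$ are closer to $m_0$ than $c_0k^{1/3}$. The product is therefore at least
$$(3W)^{-2}(c\Lambda^{-2/3})^\ell=k^{-2/3-o(1)}.$$
Since $|F(m_0)|\ge ck^{-1/2}$, it follows that $|c_{m_0}|\le1$.

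Thus $|c_m|\le1$ for all $0<m\le wk-2W$, and the corresponding $P_m$ sum to at most $1/k$. ∎
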